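\documentclass[a4paper,english]{lipics-v2019}
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\DCPS}{\mathsf{DCPS}}
\newcommand{\SRP}{\mathsf{SRP}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\TWOEXPSPACE}{\mathsf{2EXPSPACE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\multi}[1]{[\![#1]\!]}
\newcommand{\bit}[1]{\langle #1\rangle}
\newcommand{\goleft}{\mathsf{left}}
\newcommand{\goright}{\mathsf{right}}
\newcommand{\op}{\mathit{op}}

\title{Bounded context switching with dynamic thread creation: a short proof by padding}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Bounded context switching: a short proof by padding}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Concurrency}
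\keywords{Context bounding, Petri nets, coverability, padding}

\begin{document}
\maketitle

\begin{abstract}
A dynamic network of concurrent pushdown systems ($\DCPS$) consists of recursive threads that share a finite memory and can spawn further threads. Baumann, Majumdar, Thinniyam, and Zetzsche (2020) proved that state reachability is $\TWOEXPSPACE$-complete when each thread may be switched out and resumed at most $K$ times, for every $K\ge1$. Their lower bound rebuilds Lipton's simulation of counter machines in a recursive language and compiles it through succinct Petri nets.

We give a short proof of both bounds. The lower bound is a padding argument: with one context switch per thread, a $\DCPS$ can write down an exponentially large Petri net and then execute it. The whole $\DCPS$ is given by ten rule schemes and works for all $K\ge1$ at once. The upper bound needs one pumping argument. The only fact about Petri nets that we use is that ordinary coverability is $\EXPSPACE$-complete.
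\end{abstract}

\section{Introduction}

For multithreaded recursive programs with a bounded number of context switches per thread, safety verification is one exponential harder than coverability in Petri nets. We show that this can be deduced directly from the complexity of coverability.

Atig, Bouajjani, and Qadeer~\cite{ABQ} introduced the problem for \emph{dynamic networks of concurrent pushdown systems} ($\DCPS$). They proved $\EXPSPACE$-hardness, and they obtained a $\TWOEXPSPACE$ algorithm from downward closures of context-free languages.

Baumann, Majumdar, Thinniyam, and Zetzsche~\cite{BMTZ} proved the matching lower bound; see~\cite{Survey} for a survey of the area. Their reduction starts from counter programs with triply exponential counters and passes through recursive net programs, transducer-defined Petri nets, and $\DCPS$ with a kill operation. Its core is a recursive version of Lipton's construction~\cite{Lipton}. For the upper bound, they translate their model into that of~\cite{ABQ}, which counts context switches differently. They also point out that part of their reduction could be replaced by the $\TWOEXPSPACE$-hardness of \emph{chain systems}, due to Demri, Figueira, and Praveen~\cite{DFP}. That result, too, is proved by extending Lipton's construction.

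Our observation is that Lipton's construction does not have to be extended. By padding, every problem in $\TWOEXPSPACE$ reduces to coverability in exponential \emph{time}. The resulting net is exponentially large, and we make no attempt to describe it succinctly. Instead, \emph{the $\DCPS$ computes the net itself}. For this it needs a tape of exponential length, and to execute the net it needs exponentially many counters. These are the same resource, since the content of a tape cell is just a token lying on that cell. It therefore suffices to simulate a finite automaton that walks along $2^n$ cells, putting down and picking up tokens. In this way the construction of zero tests, the recursive programs, and the transducers all disappear. So does the kill operation, because our threads carry out their own removal.

Several ingredients come from earlier work. Our walking automata are a stripped-down form of the chain systems of~\cite{DFP}. From~\cite{BMTZ} we take the ideas of storing the address of a token on a stack below a locking symbol, and of guessing an address and verifying it with one thread per bit. Representing a tape by tokens is classical~\cite{JLL}, and so is lifting hardness to succinct problems~\cite{PY}. It is remarked in~\cite{BMTZ} that a generic lifting does not seem to apply here; letting the system run the reduction is what makes one possible. Our upper bound follows the plan of~\cite{ABQ}, but replaces automata for downward closures by capped counts of spawned threads.

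\section{Dynamic Networks of Concurrent Pushdown Systems ($\DCPS$)}
\label{sec:dcps}

We recall the model of~\cite{BMTZ} and state the theorem. We write $\multi{a,a,b}$ for a multiset, $\bm(a)$ for the multiplicity of $a$ in $\bm$, and $\oplus$ for the sum of multisets.

A $\DCPS$ $\cA=(G,\Gamma,\Delta,g_0,\gamma_0)$ has finite sets $G$ of \emph{global states} and $\Gamma$ of \emph{stack symbols}, with $g_0\in G$ and $\gamma_0\in\Gamma$. Its finite set $\Delta$ contains \emph{rules}
\[
 g|\gamma\hookrightarrow g'|w
 \qquad\text{and}\qquad
 g|\gamma\hookrightarrow g'|w\triangleright\alpha ,
\]
where $g,g'\in G$, $\gamma,\alpha\in\Gamma$, $w\in\Gamma^*$, and $|w|\le2$. A \emph{configuration} consists of a global state and finitely many \emph{threads}, exactly one of which is \emph{active}. Each thread has a stack in $\Gamma^*$, written with the top on the left, and a \emph{switch number}. A \emph{run} starts in state $g_0$ with a single thread, which has stack $\gamma_0$ and switch number $0$. It makes steps of two kinds.
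\begin{itemize}
\item If the global state is $g$ and the active thread has $\gamma$ on top, it may apply a rule as above. This changes the state to $g'$ and replaces $\gamma$ by $w$. A rule with $\triangleright\,\alpha$ also \emph{spawns} an inactive thread with stack $\alpha$ and switch number $0$.
\item At any time, a \emph{context switch} may activate an inactive thread. The previously active thread becomes inactive, and its switch number grows by one.
\end{itemize}
The context switches divide a run into \emph{contexts}. The run is \emph{$K$-bounded} if the active thread always has switch number at most $K$, that is, if every thread is active in at most $K+1$ contexts. A state is \emph{$K$-bounded reachable} if some $K$-bounded run ends in it. The \emph{state reachability problem} $\SRP[K]$ is:
\begin{description}
\item[Input] A $\DCPS$ $\cA$ and a global state $g_f$.
\item[Question] Is $g_f$ $K$-bounded reachable in $\cA$?
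\end{description}

\begin{theorem}[Main Result, \cite{BMTZ}]\label{thm:main}
$\SRP[K]$ is $\TWOEXPSPACE$-complete for every $K\ge1$.
\end{theorem}

A \emph{Petri net} $N=(P,T,\bm_0,p_f)$ has a finite set $P$ of places, a finite set $T$ of transitions, an initial marking $\bm_0$, and a target place $p_f$. A marking is a multiset over $P$, and a transition is a pair $\bx\to\by$ of such multisets. Firing it turns a marking $\bm\oplus\bx$ into $\bm\oplus\by$. All multisets are encoded in unary. The \emph{coverability problem} asks whether some marking reachable from $\bm_0$ has a token on $p_f$.

\begin{theorem}[Lipton~\cite{Lipton}, Rackoff~\cite{Rackoff}; see also~\cite{Esparza}]\label{thm:cover}
The coverability problem is $\EXPSPACE$-complete under polynomial-time many-one reductions.
\end{theorem}

We use only the statement of Theorem~\ref{thm:cover}. For readers who want to trace the lower bound back to counter machines, Appendix~\ref{sec:lipton} recalls a short proof of Lipton's half.

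In Section~\ref{sec:walkers}, we define token walkers and simulate them by $\DCPS$. In Section~\ref{sec:padding}, we show by padding that they are $\TWOEXPSPACE$-hard. Section~\ref{sec:upper} proves the upper bound.

\section{Token Walkers}
\label{sec:walkers}

\begin{definition}
A \textbf{token walker} $\cW=(Q,C,\delta,q_0,q_f,n)$ consists of finite sets $Q$ of states and $C$ of \emph{colours}, states $q_0,q_f\in Q$, a number $n\ge1$ in unary, and a set $\delta$ of transitions $(q,\op,q')$. Here $q,q'\in Q$, and $\op$ is $\goleft$, $\goright$, $+a$, or $-a$ for some $a\in C$.

Its \emph{cells} are $0,\dots,2^n-1$. A configuration $(q,h,\bm)$ consists of a state, the current cell $h$, and a multiset of \emph{tokens}, each a pair of a colour and a cell. A transition $(q,\op,q')$ changes the state from $q$ to $q'$ and performs $\op$:
\begin{itemize}
\item $\goleft$ and $\goright$ change $h$ by $-1$ and $+1$, and block if there is no such cell;
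\item $+a$ adds a token $(a,h)$;
\item $-a$ removes a token $(a,h)$, and blocks if there is none.
\end{itemize}
The walker \emph{accepts} if it can reach state $q_f$ from $(q_0,0,\emptyset)$.
\end{definition}

\begin{theorem}\label{thm:walker}
Deciding whether a given token walker accepts is $\TWOEXPSPACE$-hard.
\end{theorem}

We postpone the proof to Section~\ref{sec:padding}. Together with the next proposition, it yields the lower bound in Theorem~\ref{thm:main} for every $K\ge1$.

\begin{proposition}\label{prop:sim}
From a token walker $\cW$, one can construct in polynomial time a $\DCPS$ whose global states include $Q$, such that:
\begin{enumerate}
\item if $q_f$ is reachable by any run, then $\cW$ accepts;
\item if $\cW$ accepts, then $q_f$ is $1$-bounded reachable.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. Until the last paragraph we disregard switch numbers, so in each step any thread with a suitable top symbol may apply a rule. Throughout, $i$ ranges over $\{1,\dots,n\}$ and $b$ over $\{0,1\}$.

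\subparagraph{Representation of Configurations}
We identify a cell $h$ with its binary representation $h_1\cdots h_n$, least significant bit first. The stack alphabet is the disjoint union of $C$, $\{0,1\}$, the symbols $\bit{i,b}$, and a symbol $*$. A configuration of the $\DCPS$ \emph{encodes} $(q,h,\bm)$ if its global state is $q$ and its threads with nonempty stacks are exactly:
\begin{itemize}
\item $n$ \emph{bit-threads}, with stacks $\bit{1,h_1},\dots,\bit{n,h_n}$;
\item one \emph{token-thread} with stack $aw_1\cdots w_n$ for each token $(a,w)$ of $\bm$, with multiplicity;
\item one \emph{spare thread}, with stack $*$.
\end{itemize}

\subparagraph{Initialization}
We use fresh states $s_1,\dots,s_{n+1}$. The initial state is $s_1$ and the initial stack symbol is $*$. The rules
\begin{align}
 s_i\,|\,{*} &\hookrightarrow s_{i+1}\,|\,{*}\ \triangleright\ \bit{i,0} \label{r:init1}\\
 s_{n+1}\,|\,{*} &\hookrightarrow q_0\,|\,\varepsilon\ \triangleright\ {*} \label{r:init2}
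\end{align}
force every run that reaches $Q$ to enter it in an encoding of $(q_0,0,\emptyset)$.

Next we give rules for each transition $t=(q,\op,q')$ of $\cW$. Every state in these rules, unless it is identified with $q$ or $q'$, is fresh and private to $t$. Hence, between two consecutive visits to $Q$, a run uses the rules of just one transition. We verify the following claim along with the construction.

\subparagraph{Claim}
From an encoding of $(q,h,\bm)$, the rules for $t$ can lead back to $Q$ if and only if $t$ is enabled in $(q,h,\bm)$. Whenever they do, the result encodes the successor of $(q,h,\bm)$ under $t$.

\subparagraph{Moving}
Let $(x,y)=(1,0)$ if $\op=\goright$, and $(x,y)=(0,1)$ if $\op=\goleft$. With $t_1=q$, the rules are
\begin{align}
 t_i\,|\,\bit{i,x} &\hookrightarrow t_{i+1}\,|\,\varepsilon\ \triangleright\ \bit{i,y} \\
 t_i\,|\,\bit{i,y} &\hookrightarrow q'\,|\,\varepsilon\ \triangleright\ \bit{i,x}.
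\end{align}
They flip the bits of $h$ up to and including the first $y$. This is binary increment or decrement, respectively. If all bits equal $x$, the move is disabled, and the run is stuck in $t_{n+1}$.

\subparagraph{Adding or Removing a Token}
We first add or remove a token on an \emph{arbitrary} cell $w$, and check afterwards that $w=h$. For $\op=+a$, with $t_n=q$, the rules are
\begin{align}
 t_i\,|\,{*} &\hookrightarrow t_{i-1}\,|\,{*}\,b\ \triangleright\ \bit{i,b} \label{r:put1}\\
 t_0\,|\,{*} &\hookrightarrow v_1\,|\,a\ \triangleright\ {*}. \label{r:put2}
\end{align}
Only the spare thread has $*$ on top, so it performs all $n+1$ steps. It becomes a token-thread $aw$, for any $w\in\{0,1\}^n$, and spawns a new spare thread in the last step.

For $\op=-a$, with $t_{n+1}=v_1$, the rules are
\begin{align}
 q\,|\,a &\hookrightarrow t_1\,|\,\varepsilon \label{r:take1}\\
 t_i\,|\,b &\hookrightarrow t_{i+1}\,|\,\varepsilon\ \triangleright\ \bit{i,b}. \label{r:take2}
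\end{align}
Rule~\eqref{r:take1} selects any token-thread $aw$ of colour $a$. This thread is then the only one with $0$ or $1$ on top. So it performs the next $n$ steps as well, and ends with an empty stack.

\subparagraph{Verifying the Cell}
In both cases, on reaching $v_1$ there are exactly two bit-threads for each index $i$: the old $\bit{i,h_i}$ and the new $\bit{i,w_i}$. With $v_{n+1}=q'$, we add the rules
\begin{align}
 v_i\,|\,\bit{i,b} &\hookrightarrow v_{i,b}\,|\,\varepsilon \\
 v_{i,b}\,|\,\bit{i,b} &\hookrightarrow v_{i+1}\,|\,\varepsilon\ \triangleright\ \bit{i,b}.
\end{align}
They lead from $v_i$ to $v_{i+1}$ if and only if $w_i=h_i$, and then they leave a single bit-thread $\bit{i,h_i}$. Thus $q'$ is reached exactly when $w=h$, and the result is the required encoding. This proves the claim.

By the claim and induction, the $\DCPS$ can reach $q_f$ if and only if $\cW$ accepts. It has $O(n(|\delta|+1))$ rules and is constructible in polynomial time.

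\subparagraph{Context Switches}
Take a run that reaches $q_f$, and reschedule it to switch only between two consecutive rule applications by different threads. The initial thread has one context, for rules~\eqref{r:init1}--\eqref{r:init2}. A bit-thread applies at most one rule. Every other thread starts as a spare thread and has at most two contexts: one for~\eqref{r:put1}--\eqref{r:put2} and one for~\eqref{r:take1}--\eqref{r:take2}. So the run is $1$-bounded, and Proposition~\ref{prop:sim} is proved.

\section{Hardness by Padding}
\label{sec:padding}

We prove Theorem~\ref{thm:walker}. Fix a language $L$ that is decidable in space $2^{2^{\pi(|u|)}}$ on input $u$, where $\pi$ is a polynomial. Given $u$, we construct in polynomial time a walker that accepts if and only if $u\in L$.

\subparagraph{Padding}
Let $\#$ be a new letter and let $\mathit{pad}(u)=u\,\#^{2^{\pi(|u|)}}$. The language $\{\mathit{pad}(u)\mid u\in L\}$ is in $\EXPSPACE$, so Theorem~\ref{thm:cover} gives a polynomial-time reduction $f$ from it to coverability. The net $N_u=f(\mathit{pad}(u))$ is computable from $u$ in exponential time, and its target place is coverable if and only if $u\in L$.

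\subparagraph{Computing and Executing the Net}
Consider nondeterministic Turing machines with one two-way infinite tape and two extra instructions: put a pebble on the current cell, and take a pebble from the current cell. A cell can hold any number of pebbles, and taking one blocks if there is none. Pebbles do not interfere with the letters on the tape. Let $M_u$ be such a machine that starts on a blank tape without pebbles and works as follows.
\begin{enumerate}
\item Write $u$ and compute $N_u=(P,T,\bm_0,p_f)$. Reserve one tape cell for each place.
\item For each place $p$, put $\bm_0(p)$ pebbles on the cell of $p$.
\item Repeat any number of times: choose a transition $\bx\to\by$ of $N_u$, take $\bx(p)$ pebbles from the cell of each place $p$, and then put $\by(p)$ pebbles on the cell of each place $p$.
\item Take a pebble from the cell of $p_f$, and accept.
\end{enumerate}
The pebble distributions that can occur between rounds of Step~3 are exactly the reachable markings of $N_u$. Hence $M_u$ accepts if and only if $u\in L$.

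Apart from the $O(|u|)$ states that write $u$, the machine does not depend on $u$. Step~1 takes exponential time. Steps~2--4 need no further space, since they only move marks within the description of $N_u$. So, for a number $n$ given by a fixed polynomial in $|u|$, the head always stays at distance less than $2^{n-1}$ from its starting cell.

\subparagraph{The Tape as Tokens}
The walker has $2^n$ cells. Its colours are the tape letters of $M_u$, including the blank $\Box$, and one colour $\bullet$ for pebbles. It begins by executing
\[
 {+\Box};\ (\goright;\ {+\Box})^*;\ \goleft^*,
\]
where a star means any number of repetitions. This puts one blank on each cell of some interval and leaves the walker inside that interval. Then it follows the finite control of $M_u$. A transition that reads $a$, writes $a'$, and moves in direction $d$ becomes $-a;\,+a';\,d$. The pebble instructions become $+\bullet$ and $-\bullet$. The final state is the accepting state of $M_u$.

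Between simulated instructions, each cell of the interval carries exactly one letter token, which is its content in $M_u$. The other cells carry none, so an attempt to read them blocks. Thus every accepting run of the walker yields an accepting run of $M_u$. Conversely, the walker may put blanks on all $2^n$ cells and start the simulation on cell $2^{n-1}$, and then it can follow every run of $M_u$. This proves Theorem~\ref{thm:walker}.

\section{From $\DCPS$ to Petri Nets}
\label{sec:upper}

For the upper bound, we reduce $\SRP[K]$ to coverability in exponential time. Fix an instance $\cA=(G,\Gamma,\Delta,g_0,\gamma_0)$, $g_f$. The terms ``polynomial'' and ``exponential'' refer to the size of $\cA$ plus $K$.

\subparagraph{Summaries}
A \emph{trace} of $\gamma\in\Gamma$ records what a thread with initial stack $\gamma$ can do in its contexts. Formally, it is a sequence
\[
 (g_1,\bv_1,g_1')\cdots(g_k,\bv_k,g_k'),\qquad 0\le k\le K+1,
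\]
for which there are stacks $w_0=\gamma,w_1,\dots,w_k$ with the following property. For each $j$, an active thread can get from state $g_j$ and stack $w_{j-1}$ to state $g'_j$ and stack $w_j$ by applying zero or more rules, while spawning exactly the multiset $\bv_j$ over $\Gamma$. Given a number $B$, the \emph{summary} of the trace is obtained by replacing each $\bv_j(\alpha)$ with $\min(\bv_j(\alpha),B)$. Let $S_\gamma$ be the set of summaries of traces of $\gamma$. For suitable $B$, the value $B$ means ``as many as desired''.

\begin{lemma}\label{lem:pump}
In exponential time, one can compute an at most exponential number $B$ and the sets $S_\gamma$ such that the following holds. For every $(g_1,\bv_1,g_1')\cdots(g_k,\bv_k,g_k')\in S_\gamma$ and every $r\in\mathbb{N}$, there is a trace $(g_1,\bv'_1,g_1')\cdots(g_k,\bv'_k,g_k')$ of $\gamma$ in which, for all $j$ and $\alpha$, we have $\bv'_j(\alpha)\ge\bv_j(\alpha)$, and $\bv'_j(\alpha)\ge B+r$ if $\bv_j(\alpha)=B$.
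\end{lemma}

\begin{proof}
Fix $\gamma$ and the states $g_1,g'_1,\dots,g_k,g'_k$; there are at most exponentially many choices. A pushdown automaton of polynomial size can simulate the thread while storing the global state and the index $j$ of the context. It reads a letter $(j,\alpha)$ whenever the thread spawns $\alpha$. It starts in $(g_1,1)$, may jump from $(g'_j,j)$ to $(g_{j+1},j+1)$, and accepts in $(g'_k,k)$. The letter counts of its words are exactly the tuples $(\bv_1,\dots,\bv_k)$ of the traces with these states. Convert it in polynomial time into a grammar in Chomsky normal form. Let $d$ be the largest number of nonterminals in any of these grammars, and let $B=2^d$.

There are at most $(B+1)^{k|\Gamma|}$ vectors of letter counts capped at $B$. The capped vector of a concatenation is determined by those of its two factors. So the capped vectors derivable from each nonterminal, and hence the sets $S_\gamma$, can be computed by fixpoint iteration in exponential time.

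Now take a word with the given capped vector, and a letter $e$ that occurs in it at least $B$ times. Descend from the root of a derivation tree, always choosing a child with the most occurrences of $e$ below it. This number shrinks by a factor of at most two in each step and ends at $1$, so it takes at least $d+1$ values. Hence two nodes on the path have the same nonterminal but different values. Repeating the part of the tree between them makes the count of $e$ as large as we like, and decreases no other count. Do this for each such letter in turn.
\end{proof}

\subparagraph{The Net}
The places of the net $N$ are the states in $G$, the symbols in $\Gamma$, a copy $\alpha^\omega$ of each $\alpha\in\Gamma$, and all suffixes of summaries, including the empty one. The initial marking is $\multi{g_0,\gamma_0}$ and the target place is $g_f$. The transitions are:
\begin{align*}
 \text{(start)}&& \multi{\gamma} &\to \multi{\sigma} &&\text{for }\sigma\in S_\gamma,\\
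 \text{(play)}&& \multi{g,\ (g,\bv,g')\sigma} &\to \multi{g',\sigma}\oplus\bv\oplus\multi{\alpha^\omega\mid\bv(\alpha)=B} &&\text{for each suffix }(g,\bv,g')\sigma,\\
 \text{(copy)}&& \multi{\alpha^\omega} &\to \multi{\alpha^\omega,\alpha} &&\text{for }\alpha\in\Gamma.
\end{align*}
Every reachable marking has exactly one token on $G$. By Lemma~\ref{lem:pump}, $N$ can be computed in exponential time. So, by Theorem~\ref{thm:cover}, the next lemma puts $\SRP[K]$ in $\TWOEXPSPACE$ and completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
The state $g_f$ is $K$-bounded reachable in $\cA$ if and only if it is coverable in $N$.
\end{lemma}

\begin{proof}
In a $K$-bounded run that ends in $g_f$, the contexts of each thread form a trace. The net follows the run context by context, with one token for the global state and one for each thread. Before the first context of a thread, it fires (start) to choose the summary of that thread's trace. For each context it fires (play), and then (copy) as often as needed to supply the spawns lost by capping. At the end, $g_f$ is marked.

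Conversely, take a firing sequence of length $r$ that ends with a token on $g_f$. We regard (copy) as leaving its token on $\alpha^\omega$ in place, and move each firing of (copy) to directly after the firing of (play) that produced this token. The sequence stays valid, since tokens only appear earlier. Call a firing of (play) together with its copies a \emph{block}. A block for $(g,\bv,g')$ creates exactly $\bv(\alpha)$ tokens on $\alpha$ if $\bv(\alpha)<B$, and at most $B+r$ otherwise.

Call the initial token on $\gamma_0$, and every token created on $\Gamma$, a \emph{task}, and follow it through the firings of (start) and (play). A task that is started chooses a summary, and its blocks consume the triples of that summary in order. For each such task, fix a trace as provided by Lemma~\ref{lem:pump} for this summary and $r$.

We now build a run of $\cA$ and assign a separate thread to each task, beginning with the initial thread for the initial task. For each block in turn, activate the thread of its task, unless it is already active, and let it execute the next triple of its trace. This is possible because the global state is the marked place of $G$, and no other thread has touched this thread's stack. For every $\alpha$, the thread spawns at least as many threads $\alpha$ as the block creates tasks on $\alpha$. So each new task can be given its own thread, and surplus threads are never activated. The first block belongs to the initial task, and each task has at most $K+1$ blocks. Hence the run is $K$-bounded, and it ends in $g_f$.
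\end{proof}

\section{Discussion}

The proof gives somewhat more than Theorem~\ref{thm:main}. Both bounds hold when $K\ge1$ is part of the input in unary. In the $\DCPS$ of Proposition~\ref{prop:sim}, no stack exceeds height $n+1$, no thread applies more than $2n+2$ rules, and allowing further context switches does not make any new state of $Q$ reachable.

Theorem~\ref{thm:walker} also gives the hardness of the transducer-defined Petri nets of~\cite{BMTZ} directly. Take places $(q,h)$ and $(a,h)$ for states $q$, colours $a$, and cells $h$, and one further target place that can be entered from every $(q_f,h)$. Then $+a$ is a fork transition, $-a$ is a join transition, and $\goleft$ and $\goright$ are move transitions. On the cell components, the transducers only have to check that binary numbers are equal or consecutive.

\appendix

\section{Lipton's Lower Bound}
\label{sec:lipton}

Nothing above depends on the details of this appendix. The argument is Lipton's~\cite{Lipton,Esparza}, with auxiliary counters that are filled and emptied on demand as in Mayr and Meyer~\cite{MM}.

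Let $e_k=2^{2^k}$. The following problem is $\EXPSPACE$-hard~\cite{FMR,Esparza}: given $n$ in unary and a counter machine with zero tests, does the machine, started with all counters at zero, halt without any counter exceeding $e_n$? We simulate the machine by a nondeterministic program whose only operations are increments $+x$ and decrements $-x$, where $-x$ blocks at zero.

Each counter $x$ of the machine gets a partner $\bar x$, and both have \emph{level} $n$. For each $k<n$, there are four more counters $a_k,b_k,c_k,d_k$ of level $k$. For every operation $\op$ on a counter of level $k$, define a procedure $R_k(\op)$ by $R_0(\op)=\op;\op$ and
\[
 R_{k+1}(\op)=R_k(+a_k);\ \Bigl({-a_k};{+b_k};\ R_k(+c_k);\ ({-c_k};{+d_k};\op)^*;\ R_k(-d_k)\Bigr)^*;\ R_k(-b_k).
\]
Suppose that all counters of level below $k$ are zero. We claim that $R_k(\op)$ can finish if and only if $\op$ can be performed $e_k$ times in a row, and that every finished execution has exactly this effect.

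This is clear for $k=0$. In $R_{k+1}(\op)$, consider the inner loop when it is entered with $c_k=e_k$ and $d_k=0$, as it is the first time by induction. It runs at most $e_k$ times because it decrements $c_k$. It must run at least $e_k$ times for $R_k(-d_k)$ to finish. So it runs exactly $e_k$ times, and $c_k=d_k=0$ holds again after that call. In the same way, the outer loop runs exactly $e_k$ times, and $a_k=b_k=0$ at the end. Thus $\op$ is performed $e_k^2=e_{k+1}$ times. Conversely, these numbers of iterations give a finished execution unless $\op$ blocks.

The program first calls $R_n(+\bar x)$ for each counter $x$ of the machine, and from then on maintains $x+\bar x=e_n$. An increment of $x$ becomes $-\bar x;+x$, and a decrement becomes $-x;+\bar x$. A zero test becomes a choice between $-x;+x$ for the nonzero branch and $R_n(-\bar x);R_n(+\bar x)$ for the zero branch.

Finally, we turn the program into a Petri net with one place for each counter and each program point, using a single copy of every procedure. Each call site gets one more place, which is marked by the call and unmarked by the return to that site. Procedures only call procedures of lower level, so each has at most one pending call, and it returns to the correct site. The net is computable in polynomial time, and its halting place is coverable if and only if the machine halts within the bound.

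\end{document}
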